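# A short proof of the Tree-Residue Vertex-Breaking dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demaine and Rudoy classified the complexity of Tree-Residue Vertex-Breaking under all restrictions on degrees, planarity and simplicity. We give a short proof of the whole classification. The main new step is a general principle: if breakable vertices of some degree at least 4 are allowed, then a variant is NP-complete as soon as it has one yes-instance. Three examples and one application of Euler's formula then show which variants have a yes-instance.

## 1. Introduction

Graphs are finite and may have loops and parallel edges unless called simple. An *instance* of Tree-Residue Vertex-Breaking (TRVB) is a nonempty graph without isolated vertices, with each vertex marked *breakable* or *unbreakable*. To *break* a vertex of degree $d$ is to replace it by $d$ leaves, one for each incident edge-end. The graph obtained by breaking a set $S$ of breakable vertices is its *residue*, and $S$ is a *solution* if the residue is a tree. TRVB asks whether a solution exists.

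A *variant* requires the degrees of breakable vertices to lie in a set $B$, and those of unbreakable vertices to lie in a set $U$. It may also require planarity, simplicity, or both. Instances meeting these requirements are *admissible*. As in [3], we assume that membership of $d$ in $B$ or $U$ can be tested in time polynomial in $d$, or else treat admissibility as a promise. Every variant is then in NP, with $S$ as the certificate.

**Theorem 1** (Demaine and Rudoy [3]).

1. *Every variant with $B\subseteq\{1,2,3\}$ is solvable in polynomial time.*
2. *A variant that requires both planarity and simplicity, with $B\subseteq\{6,7,\dots\}$ and $U\subseteq\{5,6,\dots\}$, has no admissible yes-instance.*
3. *Every other variant is NP-complete. In particular, for each $k\ge4$, TRVB is NP-complete on planar graphs whose vertices are all breakable and of degree $k$.*

### Previous work

The only proof of Theorem 1 that I know is the original one. (Section numbers below refer to the arXiv version of [3].) Its hardness part has four stages:

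- hardness of an auxiliary Hamiltonicity problem on "non-alternating" planar digraphs (§4.1);
- a reduction from that problem to TRVB (§4.2);
- removal of unbreakable vertices, with cases depending on $k$ (§5);
- a gadget for simple graphs and eight gadget lemmas for planar simple graphs (§§6–7).

Part 2 is proved by tracking a potential function while vertices are broken from the outer face inward (§8). Part 1 is reduced to hypergraph spanning trees (§9).

The MIT Hardness Group [6] later strengthened several hard cases to ASP-completeness, reusing the reductions of [3, §4].

### What is new

We prove the following principle, which is not stated in [3].

**Theorem 2.** *If $B$ contains some $k\ge4$ and the variant has an admissible yes-instance, then the variant is NP-complete.*

The resulting proof of Theorem 1 is simpler in three ways.

- **One splicing lemma does all the gadget analysis.** For each degree restriction we only exhibit one graph with one solution. Its other solutions never need to be examined.
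- **The basic reduction is direct and uniform in $k$.** It needs no auxiliary Hamiltonicity problem and no condition on embeddings.
- **Part 2 is a single edge count.** It needs no potential function and no breaking order.

Several ingredients are borrowed. Encoding Hamiltonicity by the triangles of a line graph was used for independent feedback vertex sets by Bonamy et al. [1]. The graph built in Section 3 is close to that of [3, §4.2]. Padding degrees with parallel edges, the two-vertex gadget in Lemma 4(b), and subdividing edges twice also come from [3]. The graphs $A$ in Section 5, once cut open, resemble gadgets of [3, §§6–7].

### Results used

Apart from Euler's formula, we use two classical theorems. The original proof rests on the same two, the second through its consequence for hypergraph spanning trees.

**Plesník's theorem** ([7]; see also [2, Theorem 3.1]). *It is NP-complete to decide whether a planar digraph has a directed Hamiltonian cycle, even if every vertex has (indegree, outdegree) equal to $(1,2)$ or $(2,1)$.*

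**Graphic matroid parity** (Lovász [5]; see also [4]). *Given a graph whose edges are partitioned into pairs, one can decide in polynomial time whether some spanning tree is a union of pairs.*

## 2. Two lemmas

Call a vertex set *independent* if no edge has both ends in it.

**Lemma 3.** *In an instance $G$ with at least two edges, a set $S$ of breakable vertices is a solution if and only if $S$ is independent and $G-S$ is a tree.*

*Proof.* An edge with both ends in $S$ becomes a component by itself, so the residue is disconnected. If there is no such edge, the residue is $G-S$ with leaves attached. ∎

Let $H$ be an instance with a chosen edge $pq$, where $p\ne q$. Let $x,y$ be vertices of another graph, possibly equal. To *splice $H$ between $x$ and $y$*, add a fresh copy of $H$, delete its edge $pq$, and add the edges $xp$ and $qy$.

One can picture this as adding an edge $xy$ and inserting $H-pq$ into its middle. We use three evident properties.

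- Degrees in $H$ are unchanged. The degrees of $x$ and $y$ grow as if an edge $xy$ had been added.
- If $H$ is simple, no loops or parallel edges are created.
- If $H$ is planar, a collection of splices preserves planarity whenever adding the corresponding edges $xy$ does. To see this, draw $H$ with $pq$ on the outer face.

The *dipole* $\Theta_k$ consists of two breakable vertices joined by $k$ parallel edges. It is a yes-instance, since breaking one vertex leaves a star.

**Lemma 4 (splicing).** *Let $x,y$ be unbreakable vertices of an instance $G$, and let $H$ be a yes-instance. Splicing $H$ between $x$ and $y$ does not change the answer if*

- *(a) $x=y$, or*
- *(b) $x\neq y$ and $H=\Theta_k$ with $k\ge3$, or*
- *(c) $x\ne y$ and $xy$ is an edge of $G$.*

*In cases (a) and (b) this remains true if $x$ and $y$ are then declared breakable.*

*Proof.* Suppose $G$ has a solution. Break it together with a solution of $H$. Deleting the edge $pq$ cuts the residue of $H$ into two trees, and the edges $xp$ and $qy$ hang these from the residue of $G$. The result is a tree.

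Conversely, suppose the new instance has a residue $T$ that is a tree. Call the edges of $G$ *old* and the others *new*. Old and new edges can meet only at $x$ or $y$. We claim that $x$ and $y$ are unbroken and that, if $x\ne y$, no path of new edges joins them in $T$.

(a) Breaking $x$ would disconnect the old edges from the new ones.

(b) At least two parallel edges still join $p$ and $q$, so one of these vertices is broken. Hence no path of new edges contains both $xp$ and $qy$. So $xp$ can reach the old edges only through $x$, and $qy$ only through $y$. As $T$ is connected, both $x$ and $y$ are unbroken.

(c) Here $x$ and $y$ are unbreakable, and a path of new edges between them would close a cycle with the old edge $xy$.

By the claim, the old edges form a connected subgraph of $T$, hence a tree. This tree is the residue of a set of breakable vertices of $G$. ∎

## 3. Planar regular graphs

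**Proposition 5.** *For each $k\ge4$, TRVB is NP-hard on loopless planar graphs whose vertices are all breakable and of degree $k$.*

*Proof.* Let $D$ be a digraph on $n$ vertices as in Plesník's theorem. We may assume that $D$ has no loop, since a vertex with a loop has only one other arc and so rules out a Hamiltonian cycle.

Call an arc *forced* if it is the only arc entering its head, and *free* otherwise. The average indegree is $3/2$, so there is a forced arc. Fix one and call it $r$.

**Construction.** Build an undirected instance $G$ as follows.

1. Replace each vertex $v$ of $D$ by a triangle $\Delta_v$, attaching one of the three arcs at $v$ to each corner.
2. If $v$ has indegree 2, add $k-4$ parallel copies of the side of $\Delta_v$ between the two entering arcs.
3. Contract each free arc to a breakable vertex, which we identify with that arc. The ends of forced arcs are unbreakable.
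4. Delete the edge $r$, keeping its ends.

Each step preserves planarity, and $G$ is loopless. Every breakable vertex has degree $4+(k-4)=k$. The ends of $r$ have degree 2, and the ends of the other forced arcs have degree 3.

**Correctness.** Call a set $S$ of free arcs a *candidate* if it contains exactly one arc at each vertex of $D$. Every solution of $G$ is a candidate, because by Lemma 3 it contains exactly one corner of each triangle. The complement of every Hamiltonian cycle is also a candidate, because the cycle uses all forced arcs and two of the three arcs at each vertex. It therefore suffices to show that a candidate $S$ is a solution exactly when $D-S$ is a Hamiltonian cycle.

In $D-S$ every vertex meets two arcs, so there are $n$ arcs. Every vertex keeps an entering arc: either its only entering arc is forced, or it has two and loses at most one. Hence every vertex has exactly one entering and one leaving arc. Thus $D-S$ consists of disjoint directed cycles covering all vertices.

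The set $S$ is independent in $G$, since adjacent breakable vertices share a triangle. In $G-S$, each $\Delta_v$ is reduced to the side between the remaining entering and leaving arcs. This side was not duplicated in step 2. So each cycle of $D-S$ gives one component of $G-S$: a path for the cycle through $r$, and a cycle for every other. By Lemma 3, $S$ is a solution exactly when $D-S$ is a single cycle.

**Making all vertices breakable.** Treat the forced arcs one at a time. Splice $k-3$ copies of $\Theta_k$ between the two ends of the arc, or $k-2$ copies if the arc is $r$, and then declare both ends breakable. At least one copy is used, so Lemma 4(b) shows that the answer is unchanged. The copies can be drawn along the original arc, so the graph stays planar. It is still loopless, and every vertex is now breakable and of degree $k$.

The construction takes polynomial time. ∎

## 4. One yes-instance is enough

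*Proof of Theorem 2.* Let $k\in B$ with $k\ge4$. If the variant does not require simplicity, Proposition 5 applies directly. Otherwise, fix an admissible yes-instance $H$ and any edge of it.

Take an instance from Proposition 5, and replace each edge $uv$ by a path $u,x,y,v$ with new unbreakable vertices $x,y$. This only subdivides the residues, so the answer is unchanged. The graph is now simple and planar. For each such pair $x,y$:

1. splice $k-4$ copies of $H$ between $x$ and $y$;
2. splice one copy of $H$ between $x$ and itself, and declare $x$ breakable;
3. do the same at $y$.

By Lemma 4(c) and (a), the answer is unchanged. Both $x$ and $y$ are now breakable and of degree $2+(k-4)+2=k$. All other vertices keep their degrees and markings. The graph is simple, and it is planar if $H$ is. It is therefore admissible. Since $H$ is fixed, the reduction takes polynomial time. ∎

## 5. Which variants have a yes-instance

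*Proof of Theorem 1(2).* Suppose an admissible instance has a solution $S$. Let $T$ be the set of remaining vertices, and let $m$ be the number of edges between $S$ and $T$. By Lemma 3, $S$ is independent and $T$ induces a tree. Summing degrees over $S$ and over $T$ gives

$$m\ge 6|S| \qquad\text{and}\qquad m\ge 5|T|-2(|T|-1)>3|T|.$$

Therefore

$$m=\tfrac13 m+\tfrac23 m>2(|S|+|T|).$$

But these $m$ edges form a simple planar bipartite graph on $S\cup T$. By Euler's formula, such a graph has fewer than twice as many edges as vertices. This is a contradiction. ∎

*Proof of Theorem 1(3).* Consider a variant not covered by parts 1 and 2, and choose $k\in B$ with $k\ge4$. By Theorem 2, we need only one admissible yes-instance. If $1\in B\cup U$, take a single edge.

Otherwise, it suffices to find a simple admissible graph $A$ with an independent set of breakable vertices, called *hubs*, whose deletion leaves a cycle. Given such an $A$, take two new breakable vertices $x,y$ and splice $k$ copies of $A$ between them, choosing $pq$ on the cycle. The result is admissible. The hubs together with $y$ form an independent set, and deleting them leaves $k$ paths hanging from $x$. By Lemma 3, this is a yes-instance.

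Two constructions of $A$ cover all remaining cases.

- **A cycle with hubs.** For $d\in B\cup U$ with $d\ge2$, take a $k$-cycle and add $d-2$ hubs, each adjacent to the whole cycle. Hubs have degree $k$. Cycle vertices have degree $d$, and we mark them breakable if $d\in B$ and unbreakable otherwise. If planarity is not required, take $d=k$. If $d\in\{2,3,4\}$, the graph is planar, since at most one hub is needed on each side of the cycle.

- **The dodecahedron.** The only case left is a planar variant with $5\in B$, or a planar variant that does not require simplicity. The latter is settled by Proposition 5. For the former, place a hub in each face of the dodecahedron and join it to the five vertices of that face. Of the dodecahedron's own edges, keep only a Hamiltonian cycle. Each original vertex then meets two cycle edges and three hubs. The graph is simple, planar and 5-regular, and we mark all its vertices breakable. ∎

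For completeness, here is a Hamiltonian cycle of the dodecahedron. Write the graph as three cycles $a_0\dots a_4$, $b_0\dots b_9$ and $c_0\dots c_4$, together with the edges $a_ib_{2i}$ and $c_ib_{2i+1}$. The cycle is

$$a_1\,a_2\,a_3\,a_4\,a_0\,b_0\,b_9\,b_8\,b_7\,b_6\,b_5\,b_4\,b_3\,c_1\,c_2\,c_3\,c_4\,c_0\,b_1\,b_2\,a_1 .$$

## 6. Breakable degrees at most three

This part rests on the same idea as [3, §9]. We give the reduction to matroid parity directly.

*Proof of Theorem 1(1).* Let $G$ have $m$ edges, and regard them as the nodes of a new graph. For each vertex $v$ of $G$, list its incident edges as $e_1,\dots,e_d$, with loops listed twice. Give $v$ the $d-1$ *links* $e_1e_2,\dots,e_{d-1}e_d$.

For a set $S$ of breakable vertices, let $R$ be its residue. Let $L_S$ be the graph on all $m$ nodes formed by the links of the vertices outside $S$. Then $R$ is connected if and only if $L_S$ is. The number of links in $L_S$ is

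$$\sum_{w\in V(R)}(\deg w-1)=2m-|V(R)|,$$

which equals $m-1$ exactly when $|V(R)|=m+1$. Hence $R$ is a tree if and only if $L_S$ is a tree.

The links of unbreakable vertices are compulsory. Reject if they contain a cycle, and otherwise contract them. Each breakable vertex has at most two links, so the remaining links are partitioned into pairs and singletons. We must decide whether some spanning tree is a union of these parts.

If the number of nodes is now even, attach a new node by one singleton link. This does not change the answer. Every spanning tree now has an even number of links, so one that is a union of parts uses an even number of singletons.

For every two distinct singletons, add a pair consisting of a fresh parallel copy of each. Then delete the singletons. The answer is again unchanged: an even set of singletons can be paired up, and a tree never contains two copies of the same link. What remains is a polynomial-size instance of graphic matroid parity. ∎

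This completes the proof of Theorem 1.
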